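\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}
\title[Semistability, nefness and the cotangent bundle]{SEMISTABILITY vs. NEFNESS FOR HIGGS BUNDLES: THE ROLE OF THE COTANGENT BUNDLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
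\begin{center}{\sc Abstract}\end{center}\smallskip\small
We ask on which complex projective manifolds the semistable Higgs bundles with vanishing discriminant are characterized by the nefness of the tautological classes of their Higgs Grassmannians. We prove that this criterion fails on \emph{every} manifold of dimension at least two with ample cotangent bundle. It holds, in all ranks, on every surface whose cotangent bundle is not big, and under analogous assumptions in higher dimension. For a general complete intersection of large degree and dimension at least two in a projective space or an abelian variety, it holds if and only if the dimension exceeds the codimension.
\end{quote}

\section{Introduction}
Let $\fE=(E,\phi)$ be a rank $r$ Higgs bundle on a complex projective manifold $X$ of dimension $n\ge2$. To extend Miyaoka's semistability criterion \cite{Mi}, Bruzzo and Hern\'andez Ruip\'erez \cite{BHR} introduced the schemes $\pi_s\colon\mathfrak{Gr}_s(\fE)\to X$ of rank $s$ Higgs quotients, with universal quotients $Q_s$. Put
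$$\theta_{s,\fE}=c_1(Q_s)-\frac sr\,\pi_s^*c_1(E),\qquad \Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2,$$
and consider the conditions:
\begin{itemize}
\item[i)] the classes $\theta_{s,\fE}$, $0<s<r$, are nef;
\item[ii)] $\fE$ is semistable and $\Delta(E)=0$ in $H^4(X,\mathbb Q)$.
\end{itemize}
Condition ii) implies that $\fE$ is \emph{curve semistable}, i.e., semistable after pullback to any smooth projective curve, and this implies i) \cite{BHR,BG}. The main theorem of \cite{BHR} also asserts a converse.\footnote{Theorem 1.3 of \cite{BHR} is phrased with classes $\lambda_{s,\fE}$ on $\PP Q_s$, whose nefness implies i). As in later work we use the $\theta_{s,\fE}$. Nefness on the whole of $\PP Q_s$ is too strong, since a Higgs quotient of a semistable Higgs bundle of degree zero need not be a nef vector bundle.} Its proof has a gap, and the vanishing of $\Delta(E)$ for curve semistable Higgs bundles became a conjecture of Bruzzo and Gra\~na Otero \cite{BG}.

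The conjecture was proved for manifolds with nef tangent bundle \cite{BL}, for K3 surfaces and simply connected Calabi--Yau manifolds \cite{BLL,BC}, and for a class of elliptic surfaces \cite{BP}. It was also proved in rank two \cite{BGH} and for nilpotent fields in rank three \cite{BG3}. Recently Huang \cite{Hu} disproved it, by a rank four example on the symmetric square of a plane quintic. We show that the failure is a general phenomenon.

\begin{thm}\label{neg}
If $\Omega_X$ is ample, then $X$ carries a curve semistable Higgs bundle with $\Delta(E)\ne0$. In particular, i) does not imply ii) on $X$.
\end{thm}

Conversely, a counterexample forces $\Omega_X$ to be positive. We call a vector bundle $V$ big, or pseudoeffective, if $\Oc_{\PP V}(1)$ is so.

\begin{thm}\label{pos}
Conditions i) and ii) are equivalent for all Higgs bundles on $X$ in each of the following cases:
\begin{itemize}
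\item[a)] $\Omega_X$ is not pseudoeffective;
\item[b)] $\Omega_X|_S$ is not big for some smooth surface $S$ cut out by $n-2$ divisors in multiples of an ample class ($S=X$ if $n=2$);
\item[c)] $K_X$ is pseudoeffective, of numerical dimension $\kappa_\sigma(K_X)\le1$.
\end{itemize}
\end{thm}

This includes the three classes of manifolds quoted above. It also includes many of general type, such as smooth surfaces in $\PP^3$, which were treated in rank three in \cite{BG3}. For complete intersections the two theorems give a full answer.

\begin{thm}\label{ci}
Let $M$ be $\PP^N$ or an abelian variety of dimension $N$, with a very ample divisor $H$. Let $2\le n<N$, and let $X$ be the intersection of $N-n$ general divisors in $|dH|$, $d\gg0$. Then i) and ii) are equivalent for all Higgs bundles on $X$ if and only if $2n>N$. The same threshold holds for the conjecture of Bruzzo and Gra\~na Otero.
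\end{thm}

In particular, the conjecture fails on simply connected manifolds of every dimension $n\ge2$. We do not settle the case of surfaces whose cotangent bundle is big but not ample, and the bundles of Theorem \ref{neg} have very large rank.

Theorem \ref{pos} is proved in Section \ref{s2}. Sections \ref{s3} and \ref{s4} construct bundles whose slopes are controlled on all curves at once. They are assembled in Section \ref{s5}.

\section{Nefness vs. vanishing of the discriminant}\label{s2}
Let $V$ be a vector bundle on $X$, and let $\phi\colon E\to E\otimes V$ satisfy $\phi\wedge\phi=0$. We omit pullbacks from the notation. If $Z\to X$ is a morphism from a projective variety, a subbundle $F\subset E$ on $Z$ is \emph{invariant} if $\phi(F)\subset F\otimes V$. In this section we assume that
$$d(F)=\frac{\rk F}{r}\,c_1(E)-c_1(F)$$
is nef for all such $Z$ and $F$. For $V=\Omega_X$ this is condition i). We write $D\preceq D'$ if $D'-D$ is pseudoeffective.

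A filtration $0=U_0\subset\dots\subset U_l=E$ on $Z$ by invariant subbundles is \emph{scalar} if $\phi$ acts on each quotient as multiplication by a section of $V$. Its \emph{class} is the nef class $L=\sum d(U_i)$.

\begin{lemma}\label{scalar}
Let $L$ be the class of a scalar filtration, and $\Gamma$ a product of $\dim Z-2$ nef classes. If $L^2\cdot\Gamma=0$, then $\Delta(E)\cdot\Gamma=0$.
\end{lemma}
\begin{proof}
Let $F$ be any subbundle of $E$ on a smooth curve $C\to Z$. The sheaves $U_{i-1}+(F\cap U_i)$ are invariant, so $d(F\cap U_i/F\cap U_{i-1})\ge-d(U_{i-1})\cdot C$. Summing, $d(F)\ge-L\cdot C$. Hence the twisted bundle $E\langle L-c_1(E)/r\rangle$ is nef. Its Chern classes are $c_1=rL$ and $c_2=\Delta(E)+\binom r2L^2$, and nefness gives $0\le c_2\cdot\Gamma\le c_1^2\cdot\Gamma$ \cite[Ch.~8]{La}.
\end{proof}

The next result is in the spirit of Zuo's negativity theorem for kernels of Higgs fields \cite{Zuo}. Let $\xi=c_1(\Oc_{\PP V}(1))$.

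\begin{prop}\label{xi}
There are a generically finite surjection $Z\to\PP V$, an integer $m\ge0$ and a scalar filtration on $Z$ whose class satisfies $L\preceq m\xi$.
\end{prop}
\begin{proof}
On $\PP V$ the field $\phi$ induces $\psi\colon E\to E\otimes\Oc(\xi)$. Choose $Z$ smooth and such that the eigenvalues $\lambda_i$ of $\psi$ are rational sections of $\Oc(\xi)$. They are integral, hence regular. After blowing up, the finitely many subspaces of the generic fibre of $E$ used below are subbundles.

Call an invariant $F$ \emph{controlled} if $d(F)\preceq m\xi$ for some $m\ge0$. If $\chi$ is a product of $j$ factors $\psi-\lambda_i$, then its kernel and saturated image are invariant, and
$$d(\ker\chi)+d(\im\chi)\preceq j\,(\rk\chi)\,\xi .$$
Moreover $d(F\cap F')+d(F+F')\preceq d(F)+d(F')$. All classes $d(\cdot)$ here are nef. So everything obtained from these kernels and images by sums and intersections is controlled.

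Over the algebraic closure of $\C(X)$, write $E=\bigoplus E_i$, where the $E_i$ are the joint generalized eigenspaces of $\phi$, with eigenvalues $\omega_i\in V$. As $\psi$ is the contraction of $\phi$ with a generic vector, these are also the generalized eigenspaces of $\psi$. The operator $N_i=(\psi-\lambda_i)|_{E_i}$ is a generic element of the linear space $\mathfrak n_i$ of contractions of $(\phi-\omega_i)|_{E_i}$, which are commuting nilpotent operators.

A dense open subset of $\mathfrak n_i$ lies in one conjugacy class. Taking tangent spaces gives $\mathfrak n_i\subset\im(\operatorname{ad}N_i)$, and also $\mathfrak n_i\subset\ker(\operatorname{ad}N_i)$. By the representation theory of $\mathfrak{sl}_2$, the space $\mathfrak n_i$ therefore strictly lowers the weight filtration
$$W_k(N_i)=\sum_{j\ge\max(0,-k)}\im N_i^j\cap\ker N_i^{j+k+1}.$$
So the subbundles $E_1+\dots+E_{i-1}+W_k(N_i)$ form a scalar filtration, and they are controlled.
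\end{proof}

\begin{corol}\label{big}
If $X$ is a surface and $\Delta(E)\ne0$, then $V$ is big.
\end{corol}
\begin{proof}
The filtration of Proposition \ref{xi} maps $Z$ to a flag bundle of $E$. Let $Z'$ be the image, of dimension $2+k$. The filtration comes from a scalar filtration on $Z'$, whose class $L'$ is nef, and ample over $X$. Thus $\Delta(E)\cdot L'^k\ne0$, and $L'$ is big by Lemma \ref{scalar}. Hence $\eps H\preceq L\preceq m\xi$ for some $\eps>0$ and $H$ ample on $X$. Since $\xi+tH$ is ample for $t\gg0$, the class $\xi$ is big.
\end{proof}

\subsection*{Proof of Theorem \ref{pos}.}
Assume i). For a saturated invariant subsheaf $F$, the class $d(F)$ is the image of a nef class on a blow-up, hence pseudoeffective. So $\fE$ is semistable. It is enough to prove $\Delta(E)\cdot H^{n-2}=0$ for one ample $H$. Indeed, $\fE\otimes\fE^*$ is then an iterated extension of stable Higgs bundles with vanishing Chern classes \cite[Thm.~2]{Si}.

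In case a), Proposition \ref{xi} forces $m=0$ and $L\equiv0$, and Lemma \ref{scalar} applies. Case b) is Corollary \ref{big} on $S$, with $V=\Omega_X|_S$.

In case c), let $\gamma$ be a movable curve class, and take slopes with respect to $\gamma$. Torsion-free quotients of $\Omega_X$ have pseudoeffective determinant \cite{CP}, so $\mu_{\max}(\Omega_X)\le K_X\cdot\gamma$. Moreover $\mu_{\max}$ is additive under tensor products \cite{GKP}. No proper nonzero step of the Harder--Narasimhan filtration of $E$ is invariant. Hence, as in \cite{Ni}, consecutive slopes differ by at most $K_X\cdot\gamma$, and
$$\mu_{\max}(E\otimes\Omega_X^{\otimes l})-\mu(E)\le(r+l)\,K_X\cdot\gamma .$$

Take $p\colon Y\to X$ generically finite, with $Y$ smooth, such that the joint eigenvalues $\omega_1,\dots,\omega_r$ of $\phi$, counted with multiplicity, are sections of $p^*\Omega_X$. We may assume that the kernels $U_l$ of
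$$(\phi-\omega_1)\cdots(\phi-\omega_l)\colon p^*E\to p^*(E\otimes\Omega_X^{\otimes l})$$
are subbundles. They form a scalar filtration; let $L$ be its class. By Galois descent, pulling back a bundle and $\gamma$ multiplies $\mu_{\max}$ by $\deg p$. The estimate above, applied to $p^*E/U_l$, gives $L\cdot p^*\gamma\le m\,K_X\cdot\gamma$ with $m$ independent of $\gamma$.

By the duality between movable curves and pseudoeffective divisors \cite{BDPP}, we get $p_*L\preceq mK_X$. So $L\preceq p^*p_*L\preceq m\,p^*K_X$. Now $\kappa_\sigma$ is monotone for $\preceq$, is invariant under pullback by $p$, and is the usual numerical dimension on nef classes \cite[V.2.7]{Na}. Hence $L^2\cdot H^{n-2}=0$, and Lemma \ref{scalar} applies. \qed

\section{Slopes on curves for vector bundles}\label{s3}
In this section and the next, $X$ is a reduced projective scheme with a finite morphism to $\PP^n$, and $\Oc(1)$ is the pullback of the hyperplane bundle. A \emph{curve} is a nonconstant morphism $C\to X$ from a smooth connected projective curve.

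\emph{All degrees on $C$ are divided by the degree of $\Oc(1)|_C$.} They are then unchanged by finite covers of $C$. The \emph{slopes} of a bundle on $X$ are its Harder--Narasimhan slopes on all curves. Bounds on slopes add under tensor products. Subbundles on $C$ are identified with subspaces of the generic fibre, and $W^m$ means $W\otimes\C^m$ when $m$ is a multiplicity.

We use the following \emph{specialization principle} \cite[Prop.~1.4.14]{La}. In a projective family over an irreducible base, a class which is nef on one fibre is nef on a very general fibre. So different inequalities for a very general matrix can be checked on different special matrices.

\subsection{Pencils}
A \emph{pencil} is a quotient $t=a/b$ of linear forms on $\PP^n$. It is \emph{good} for $C$ if it defines a rational function on $C$ with $\deg t\ge1/2$.

\begin{lemma}\label{pencils}
For every $\eps>0$ there is a finite list of pencils of which, for each curve, all but a fraction at most $\eps$ are good.
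\end{lemma}
\begin{proof}
Take the $w(w-1)$ quotients of $w$ linear forms in general position. At most $n$ forms vanish identically on $C$. Let $a$ be another one. Each zero of $a$ is a zero of at most $n-1$ other forms. So there are fewer than $2n$ forms $b$ whose common divisor with $a$ has degree $>1/2$. Hence at most $3nw$ pencils are not good.
\end{proof}

Fix such a list for $\eps=1/2$, of length $p_0\ge7$.

\begin{lemma}\label{gauss}
Let $G$ and $W$ be bundles on a curve with slopes $\le y$, let $\Psi(T)\in\operatorname{Hom}(G,W)[T]$, and let $t$ be a rational function. Then the generic ranks satisfy
$$(\rk\Psi(T)-\rk\Psi(t))\deg t\le y\rk G-\deg G.$$
\end{lemma}
\begin{proof}
Let $k=\rk\Psi(T)$ and $i=k-\rk\Psi(t)$. The nonzero polynomial $\bigwedge^k\Psi(T)$ has coefficients in
$$\textstyle\det G^*\otimes\bigwedge^{\rk G-k}G\otimes\bigwedge^kW,$$
which has slopes $\le y\rk G-\deg G$. The polynomial is divisible by $(T-t)^i$. Write $t=a/b$, with sections $a,b$ of $t^*\Oc_{\PP^1}(1)$ without common zeros. By Gauss's lemma the quotient by $(bT-a)^i$ has regular coefficients. So the displayed bundle receives a nonzero map from $t^*\Oc_{\PP^1}(i)$.
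\end{proof}

\begin{lemma}\label{kernel}
There is an integer $e=e(n)\ge1$ such that, for infinitely many $N$, there is an exact sequence of bundles on $\PP^n$
$$0\to\cK\to\Oc^{N+1}\to\Oc(N)^{p_0}\to0$$
in which $\cK$ has slopes in $[-e,-1/2]$.
\end{lemma}
\begin{proof}
We take a very general matrix $\Psi$ of forms of degree $N$. The upper bound says that $c_1(\Oc_{\PP^N}(1))-\frac12c_1(\Oc_{\PP^n}(1))$ is nef on $\{(x,[z]):\Psi(x)z=0\}$. Check it on the matrix with rows $(a^ib^{N-i})_i$, where $a/b$ runs over our list. If a line subbundle $G\subset\Oc_C^{N+1}$ is killed by the row of a good pencil, Lemma \ref{gauss} gives $\deg G\le-1/2$.

For the lower bound put $e=p_0(n+1)^2$ and $N=eN'$. Consider the row formed by the monomials $x_i^{el}x_j^{e(N'-l)}$, with $i<j$ and $0\le l\le N'$. Place $p_0$ copies of it block diagonally and add zero columns. The resulting matrix is surjective. On any curve, the entries of the row which do not vanish identically are linked by binomial relations of degree at most $e$. So $\cK(e)$ is generically generated by sections on every curve, and is nef.
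\end{proof}

\subsection{Expanding matrices}
By a theorem of Hastings \cite{Ha}, for every $\eta>0$ there is $l$ such that, for all large $m$, there are unitary $m\times m$ matrices $U_1,\dots,U_l$ with
\begin{equation}\label{gap}
\Big\|\frac1l\sum U_iZU_i^*\Big\|\le\eta\|Z\|\qquad\text{whenever }\operatorname{tr}Z=0,
\end{equation}
in the Hilbert--Schmidt norm. Lubotzky and Zelmanov \cite{LZ} used spectral gaps of this kind to expand subspaces. We need a version with coefficients. The $U_i$ act on $B^m=B\otimes\C^m$ through the second factor.

\begin{lemma}\label{expand}
For every $\eps>0$ there is $l$ such that, for all large $m$, there are $m\times m$ matrices $U_1,\dots,U_l$ with the following property. Let $B$ be a finite-dimensional space over an algebraically closed extension of $\C$, let $F\subset B^m$, and put $\Sigma=\sum U_iF$. Then there is $B'\subset B$ with
$$\dim(F/F\cap B'^m)+\dim(B'^m/\Sigma\cap B'^m)\le\eps(\dim\Sigma-\dim F).$$
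\end{lemma}
\begin{proof}
Take matrices as in \eqref{gap}, with $\eta=\min(\eps,1)/4$. By elimination of quantifiers we may work over $\C$. Call $\dim(F\cap B_1^m)/(m\dim B_1)$ the density of $F$ in a nonzero subspace $B_1\subset B$.

Suppose first that the density $y$ of $F$ in $B$ exceeds its density in every proper subspace. Then $F$ is a stable point of the Grassmannian for $SL(B)$. By the Kempf--Ness theorem \cite{KN}, there is a Hermitian metric on $B$ for which $P-y\,\mathrm{id}$ has zero partial trace over $\C^m$, where $P$ is the orthogonal projector onto $F$. The positive operator $\Pi=\frac1l\sum U_iPU_i^*$ has image $\Sigma$. From \eqref{gap} and $\rk\Pi\ge(\operatorname{tr}\Pi)^2/\operatorname{tr}\Pi^2$, the density $x$ of $\Sigma$ satisfies
\begin{equation}\label{dens}
x\ge\frac{y}{y+\eta^2(1-y)}.
\end{equation}

In general, choose a minimal subspace in which $F$ has maximal density, pass to the quotient, and repeat. This filters $B$ so that the graded pieces of $F$ are as above, with nonincreasing densities $y$. The graded pieces of $\Sigma$ have densities $x$ satisfying \eqref{dens}. Let $B'$ be the step which collects the pieces with $y>\eta$. On these pieces $1-x\le\eta(1-y)$, so $1-x\le4\eta(x-y)$. On the others $y\le2\eta x$, so $y\le4\eta(x-y)$. Summing gives the claim.
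\end{proof}

We set
$$\rho=3p_0>20,\qquad\eps_0=10^{-5}\rho^{-2}.$$
Fix a list of $p_1$ pencils as in Lemma \ref{pencils} for $\eps_0$. Repeating the list, we assume $\eps_0p_1$ is an integer.

\begin{prop}\label{matrix}
There is $d_0=d_0(n)$ with the following property. Let $m$ be a large multiple of $p_1$, and put $m'=(1-\eps_0)m$ and $r=\rho m'$. Let $D\ge1$ and $d\ge d_0D$ be integers. Then there are matrices $M_1,M_2\colon\Oc(-d)^m\to\Oc^r$ as follows.

Let $B$ be a bundle of rank $b$ on a curve, with slopes in $[-y,y]$. Let $G\subset B^r$ be a subbundle of rank $g$ and corank $q$, and put
$$\delta=yg-\deg G,\qquad\delta^*=yq+\deg(B^r/G).$$
After a finite cover of the curve:
\begin{enumerate}
\item For $F=M_1^{-1}(G)\subset B^m$, there is $B'\subset B$ with
$$\rk(F/F\cap B'^m)\le\eps_0(g+\delta/D),\qquad m\rk B'\le2g+\eps_0(g+\delta/D).$$
\item Divide the columns of $M_2$ into $p_1$ equal blocks. There is a submatrix $M'$ with $m'$ columns, made of whole blocks, and there is $B'\subset B$, such that $F=M'^{-1}(G)\subset B^{m'}$ and its corank $u$ satisfy
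$$\rk(F/F\cap B'^{m'})\le\eps_0(q+\delta^*/D),\qquad q\le u+r\rk(B/B')+\eps_0(q+\delta^*/D).$$
\end{enumerate}
\end{prop}
\begin{proof}
We start with two remarks on a matrix $\Theta(L)$ over $\C(C)$ which depends affinely on a parameter $L$ in a complex vector space $\cL$. Let $k$ be its generic rank.

First, suppose $L\in\cL\otimes\C(C)$ and $\rk\Theta(L)\ge k-k'$. Then the derivative of $\Theta$ in any direction induces a map $\ker\Theta(L)\to\operatorname{coker}\Theta(L)$ of rank at most $k'$. Otherwise a perturbation of $L$ would give rank greater than $k$.

Second, a grid in $\cL$ with $w$ values of each coordinate contains a point where the rank is at least $(1-\dim\cL/w)k$. Indeed, specialize one coordinate at a time. A nonzero minor of maximal size has degree at most $k$ in that coordinate, so it vanishes to order at most $k/w$ at one of the $w$ values.

Now apply Lemma \ref{expand} with $\eps=\eps_0/2\rho$, and put $\eta=\eps/l$.

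(1) Let $\cL$ be the span of the $U_i$, of size $m$. Take a grid with $\dim\cL/w\le\eta$, and a polynomial $\Psi(T)\in\cL[T]$ passing through all its points. The degree of $\Psi$ is bounded in terms of $n$. Put $D'=\lceil2/\eta\rceil D$. For each of the $p_0$ pencils $t=a_t/b_t$, give $M_1$ two square blocks of rows, $b_t^d\,\mathrm{id}$ and $b_t^d\,\Psi(t^{D'})$. The remaining rows are zero.

Choose a good pencil $t$, and let $G'\subset B^m\oplus B^m$ be the projection of $G$ to its two blocks. Then $y\rk G'-\deg G'\le\delta$. Define $\Theta(L)\colon G'\to B^m$ by $(f_1,f_2)\mapsto Lf_1-f_2$. By Lemma \ref{gauss} and the second remark, the rank at $L=\Psi(t^{D'})$ is within $\eta(g+\delta/D)$ of the generic rank. The kernel at this $L$ contains the graph of $L|_F$. The first remark gives
$$\rk\textstyle\sum U_iF\le g+\eps(g+\delta/D),$$
and Lemma \ref{expand} gives (1).

(2) Now take the $U_i$ of size $m'$. Compose them with the $\rho$ coordinate inclusions $\C^{m'}\to\C^r$. Let $\cL$ be spanned by the column blocks, of width $m/p_1$, of these $\rho l$ matrices. Choose a grid with $p_1\dim\cL/w\le\eta/2$, and $\Psi(T)$ as before. The $j$-th block of $M_2$ is $b_j^d\Psi(t_j^{D_j})$. Here $t_j=a_j/b_j$ is the $j$-th pencil and $D_j=D\,\Gamma^j$, with $\Gamma$ a large integer depending only on $n$.

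Form $M'$ from a set $J$ of $(1-\eps_0)p_1$ good blocks. For $L\in\cL^J$ let $\Theta(L)\colon B^{m'}\to B^r/G$ be the induced map. We claim that the rank $u$ of $\Theta(M')$ is within $\eta(q+\delta^*/D)$ of the generic rank.

The factors $b_j^d$ do not affect the rank. Replace the functions $t_j^{D_j}$ by arbitrary constants, starting from the largest $j$. At stage $j$, the blocks not yet replaced have polar divisors of degree at most $D_{j-1}\deg\Psi$. Lemma \ref{gauss}, applied to the transposed map with source $(B^r/G)^*$, shows that the rank increases by at most
$$2(\delta^*+qD_{j-1}\deg\Psi)/D_j.$$
For $\Gamma$ large these terms add up to at most $\frac\eta2(q+\delta^*/D)$. The second remark now proves the claim.

Let $\Sigma=\sum U_iF$. By the first remark, the image of $\Sigma^{\oplus\rho}$ in $\operatorname{coker}\Theta(M')$ has rank at most $\rho\eps(q+\delta^*/D)$. So
$$q-u\le\rho\operatorname{corank}\Sigma+\rho\eps(q+\delta^*/D).$$
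Since $\rk\Sigma-\rk F\le u\le q$, Lemma \ref{expand} gives (2).
\end{proof}

\section{Slopes on curves for Higgs bundles}\label{s4}
Let $V$ be a bundle of rank $v$ on $X$ whose determinant is a power of $\Oc(1)$.

\begin{defin}
A \emph{system} is a bundle $\cW=\bigoplus W_j$, graded by a finite interval of integers, with maps $\phi\colon W_j\to W_{j-1}\otimes V$ such that $\phi\wedge\phi=0$. We require each $\det W_j$ to be a power of $\Oc(1)$.

It is \emph{$\eps$-regular} of \emph{size} $\omega$ if all $\rk W_j\le\omega$ and, for $i\le j$ in the interval and $x\in X$, every nonzero element of $\Sym^{j-i}V_x^*$ induces a map $W_{j,x}\to W_{i,x}$ of rank $>(1-\eps)\omega$.
\end{defin}

The number $\mu(W_j)$ is the same on all curves. Regularity passes to the dual system, to $\cW^m$, and to subsystems whose corank is a small enough fraction of the rank.

From now on a curve comes with a \emph{direction}, that is, a line in the generic fibre of $V^*|_C$. Contracting $\phi$ with it gives maps $W_j\to W_i$ of generic fibres, defined up to scalars. Kernels and images on $C$ refer to these maps.

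\subsection{Marked bundles}
We use a simple case of the filtered bundles of \cite{FW}. Fix a curve and a weight $\Lambda\ge0$. A \emph{marking} of a bundle $W$ is a subbundle $S$. Subsheaves and quotient bundles inherit markings, and
$$\ell(W)=\deg W-\Lambda\rk(W/S)$$
is additive. Put $\Phi_y(W)=\max_{F\subset W}(\ell(F)-y\rk F)$.

We say that the \emph{marked slopes} are $\le y$ if $\Phi_y(W)=0$. They are $\ge y$ if the maximum is attained at $W$, that is, if $\ell(Q)\ge y\rk Q$ for all quotient bundles $Q$. The following facts are immediate.
\begin{itemize}
\item $\Phi_y(W)\le\Phi_y(U)+\Phi_y(W/U)$. So both kinds of bounds pass to extensions, and $\Phi_y(W^m)=m\Phi_y(W)$.
\item $\Phi_y(W')\le\Phi_y(W)$ if $W'\subset W$ and the marking of $W'$ lies in that of $W$. Enlarging a marking preserves lower bounds.
\item If $U$ attains $\Phi_y(W)$, the marked slopes of $U$ are $\ge y$ and those of $W/U$ are $\le y$.
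\end{itemize}

Moreover, bounds for the marked slopes of $W$ and for the slopes of a bundle $\cK$ add up to bounds for $(W\otimes\cK,S\otimes\cK)$. To see this, note that $\Phi_y$ is unchanged by finite covers: $\ell$ is supermodular, so the largest subbundle attaining $\Phi_y$ is unique and descends. By \cite{Mi}, for every $\eps>0$ the bundle $\cK$ has a quotient line bundle of degree $<\mu_{\max}(\cK)+\eps$ on some finite cover. By induction it is filtered by such line bundles, which gives the upper bound. The lower bound uses the same filtration of $\cK^*$.

\subsection{Lowering the slopes}
Put $\psi_j=\sum_{0\le i<j}\rk\Sym^iV$. Thus $\psi_j=\binom{j+v-1}{v}$ for $j\ge1$, and $\psi_j=0$ for $j\le0$. The next result lowers the degrees of a system so that, on every curve, the loss falls on the largest slopes.

\begin{prop}\label{flat}
For integers $k,R\ge1$ there is $\eps=\eps(n,v,k,R)>0$ with the following property. Let $\cW$ be an $\eps$-regular system with top degree $k$ and lowest degree $\le1$, with slopes in $[-R,R]$. Let $1\le a\le R$ and $a_j=a\psi_j/\psi_k$.

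Then there is a subsystem $\cA\subset\cW^m$, made of subbundles whose corank is an arbitrarily small fraction of the rank, such that $A_j=W_j^m$ for $j\le0$ and
$$|\mu(A_j)-\mu(W_j)+a_j|\le1.$$
On every curve, for all weights $\Lambda\le R$ and all $|y|\le R$, it satisfies:
\begin{enumerate}
\item Let $j\ge1$ and mark $W_j$ by $S$. If $\Phi_y(W_j)\le a_j\rk W_j$, then $A_j$, marked by $A_j\cap S^m$, has marked slopes $\le y+e+1$.
\item Let $i\ge j$ and $S\subset W_i$. Mark $W_j$ by the image $I$ of $S$, and put $\gamma=\rk(W_j/I)/\rk W_j$. Suppose that $W_j$ has marked slopes $\ge y$ and slopes $\le z\le R$, and that
$$\mu(W_j)-a_j\ge y+e+2+\gamma(\Lambda+z-y).$$
Then $A_j$, marked by the image of $A_i\cap S^m$, has marked slopes $\ge y$.
\end{enumerate}
\end{prop}

\begin{proof}
Step 1. We define one modification of an $\eps$-regular system $\cW$ of size $\omega$. It depends on a small rational number $\kappa>0$. Call a subspace of a fibre of $W_j$ \emph{small} if its dimension is $\le\kappa\omega/2$, and \emph{large} if its dimension is $\ge(\eps+2\kappa\psi_k)\omega$.

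Choose $b$ such that all $W_j^*(b)$ are globally generated. Let $p$ be a large multiple of $p_0$ for which $q=\kappa\omega p$ is an integer. Choose general maps $\chi_l\colon W_l^p\to\Oc(b)^q$ for $1\le l\le k$. Composing them with the iterates of $\phi$ gives
$$W_j^p\to P_j:=\bigoplus_{1\le l\le j}\Sym^{j-l}V\otimes\Oc(b)^q.$$

For $j\ge1$, every $x\in X$ and every $U\subset W_{j,x}$, the map $U^p\to P_{j,x}$ is injective if $U$ is small and surjective if $U$ is large. Indeed, the pairs $(x,U)$ depend on at most $n+\omega^2$ parameters. If $U$ is small, non-injectivity of $\chi_j$ on $U^p$ has codimension at least $q/2$. If $U$ is large, each nonzero element of $\Sym^{j-l}V_x^*$ has rank at least $2\kappa\psi_k\omega$ on $U$. So the vanishing on $U^p$ of a given nonzero functional on $P_{j,x}$ imposes at least $2\psi_kq$ conditions on the $\chi_l$. These functionals depend on only $\psi_jq$ parameters.

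Take $p/p_0$ copies of the sequence of Lemma \ref{kernel}:
$$0\to\cK\to\Oc^r\to\Oc(N)^p\to0,\qquad r=(N+1)p/p_0.$$
Define
$$W'_j=\ker\big(W_j^r\to W_j^p(N)\to P_j(N)\big).$$
This is a subsystem of $\cW^r$ containing $\cW\otimes\cK$. As $N\to\infty$,
\begin{equation}\label{drop}
\frac{\rk P_j}{r\omega}\to0,\qquad\frac{\rk\cK}{r}\to1,\qquad\frac{\deg P_j(N)}{r\omega}\to p_0\kappa\psi_j.
\end{equation}
In particular $\cW'$ is $\eps$-regular of size $r\omega$ for large $N$.

Step 2. Let $U\subset W_j$ be a subbundle on a curve, and put $U'=W'_j\cap U^r$. If $U$ is small and $j\ge1$, then
\begin{equation}\label{small}
U'=U\otimes\cK,\qquad W'_j/U'\subset(W_j/U)^r.
\end{equation}
If $U$ is large, then
\begin{equation}\label{large}
W'_j/U'=(W_j/U)^r,\qquad0\to U\otimes\cK\to U'\to T(N)\to0,
\end{equation}
where $T=\ker(U^p\to P_j)$.

Suppose $U$ is large, with marked slopes $\ge y+e$. Then $\deg U\ge-R\omega$. So $\deg T$ is bounded below, and the degrees of its subsheaves are bounded above, independently of the curve, $U$ and $N$. For large $N$ the marked slopes of $T(N)$ are therefore $\ge R$ for any marking. Consequently $U'$ has marked slopes $\ge y$ whenever its marking contains that of $U\otimes\cK$.

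Step 3. We construct $\cA$. Put
$$\kappa_2=\frac1{32Rp_0\psi_k},\qquad\kappa_1=\frac{\kappa_2}{16R\psi_k},\qquad\eps=\frac{\kappa_2}{8R}.$$
In a first phase, make $\lceil(a+\frac14)/(p_0\kappa_1\psi_k)\rceil$ successive modifications with parameter $\kappa_1$. In a second phase, make $4R$ modifications with parameter $\kappa_2$. The number of modifications is fixed, so the accumulated errors in \eqref{drop} can be made arbitrarily small. This gives the assertions on ranks and on $\mu(A_j)$. Below, $\cW$ and $\omega$ refer to the current stage.

Step 4. We prove (1). No ratio $\Phi_x(W_j)/\omega$ increases under a modification. Let $U$ attain $\Phi_{y+e}(W_j)$. If $U$ is large, Step 2 gives
\begin{align*}
\Phi_y(W'_j)&\le\ell(U')-y\rk U'+r\Phi_y(W_j/U)\\
&\le r\big(\ell(U)-y\rk U+\Phi_y(W_j/U)\big)-\deg P_j(N)+2R\rk P_j\\
&\le r\Phi_y(W_j)-\deg P_j(N)+2R\rk P_j.
\end{align*}
If this happened throughout the first phase, $\Phi_y(W_j)/\omega$ would drop by more than $a_j$ and become negative. So at some stage $U$ is not large, and from then on
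$$\Phi_{y+e}(W_j)\le2R(\eps+2\kappa_1\psi_k)\omega=\kappa_2\omega/2.$$

A subbundle attaining $\Phi_{y+e+1}$ has rank at most $\Phi_{y+e}$. Hence it is small throughout the second phase. By \eqref{small}, each modification in that phase turns an upper bound $x$ for the marked slopes into $\max(x-\frac12,\,y+e+1)$. We start from $x=R$, so (1) follows.

Step 5. We prove (2), by showing that each modification preserves the lower bound. Let $S$ and $I$ be the current subbundles, and let $I'$ be the image of $W'_i\cap S^r$. Since $I'\supset I\otimes\cK$, the number $\gamma$ changes arbitrarily little during the construction.

Let $U$ attain $\Phi_{y+e}(W_j)$. Then
$$\ell(W_j)-(y+e)\rk W_j\le(z-y)\rk U\le(z-y)\big(\rk(U\cap I)+\rk(W_j/I)\big).$$
The hypothesis gives $(z-y)\rk(U\cap I)\ge\frac12\rk W_j$, so $\rk(U\cap I)\ge\omega/8R$. Thus both $U$ and its preimage $S_1$ in $S$ are large.

It follows that $S^r=S_1^r+(W'_i\cap S^r)$. So $I'$ and $I^r$ induce the same marking on $(W_j/U)^r$, whose marked slopes are $\ge y$. By Step 2 the same bound holds for $U'$, and by \eqref{large} it holds for $W'_j$.
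\end{proof}

\subsection{Long systems}
Assume now that $V$ is ample. Choose $0<\beta\le1$ such that its slopes are $\ge2\beta$. The number $\beta$ may be much smaller than the error $e$ in Proposition \ref{flat}. We make up for this by using many degrees. Put $c_0=n+e+6$.

\begin{prop}\label{long}
For all integers $w,k\ge1$ and all $\Lambda,\eps>0$, there is an $\eps$-regular system $\cU$ in degrees $-w<j\le k$ such that:
\begin{enumerate}
\item the slopes of $U_j$ are within $c_0$ of $j\beta$;
\item on every curve, $U_j$ marked by the image of $U_k$, with weight $\Lambda$, has marked slopes $\ge j\beta-c_0$.
\end{enumerate}
\end{prop}
\begin{proof}
We may shrink $\eps$ in terms of $n,v,w,k,\Lambda$.

Step 1. Consider the system $V\oplus\Oc$, in degrees $1$ and $0$, whose field is the identity of $V$. Let $\bigoplus T_j$ be its $l$-th tensor power, and put $j_0=\lfloor lv/(v+1)\rfloor$. We show that for $l$ large the part in degrees $j_0-w<j\le j_0+k$ is $\eps$-regular.

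In this range $\rk T_j/\rk T_{j-1}=v(l-j+1)/j$ tends to $1$. The rank of an element of $\Sym^iV_x^*$ is invariant under $GL(V_x)$ and lower semicontinuous. So it is smallest for powers of linear forms, and it is enough to treat one linear form $e_1^*$.

The fibre of $T_j$ has a basis of words of length $l$ in $1,e_1,\dots,e_v$, with $l-j$ letters equal to $1$. Fix the occurrences of $e_2,\dots,e_v$, and let $h$ be the number of letters $e_1$. On these words $e_1^*$ acts as the lowering operator of $\mathfrak{sl}_2$, from $h$-subsets to $(h-1)$-subsets of a set with $h+l-j$ elements. It has maximal rank. So the rank of $e_1^*$, divided by $\rk T_j$, is the mean of $\min(1,h/(l-j+1))$, where $h$ is binomial with parameters $(j,1/v)$. This tends to $1$ by the law of large numbers. We fix such an $l$.

Step 2. Let $\pi\colon Y\to X$ be the base change of the map $[y_i]\mapsto[x_i]=[y_i^t]$ of $\PP^n$, in general coordinates. Then $\pi^*\Oc_X(1)=\Oc_Y(t)$, so $\pi^*V$ has slopes $\ge2\beta t$ on $Y$. Take $t\ge\max(l(e+2),1/\beta)$.

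Apply Proposition \ref{flat} on $Y$ to the single bundle $\pi^*V$, with $k=1$, weight $0$, full markings and $a=\mu(\pi^*V)-\beta t$. We get $A\subset\pi^*V^m$ with slopes within $e+2$ of $\beta t$. Form $\pi_*\big((A\oplus\Oc_Y^m)^{\otimes l}\big)$. It is a subsystem of $\bigoplus T_j\otimes(\pi_*\Oc_Y)^{m^l}$ of arbitrarily small relative corank. So it is $\eps$-regular in the range of Step 1. Its determinants are powers of $\Oc_X(1)$, by the norm formula.

Step 3. If a bundle $W$ on $Y$ has slopes in $[ty,tz]$, then $\pi_*W$ has slopes in $[y-n-1,z]$.

Indeed, let $C$ be a curve in $X$. Let $Y'\subset C\times_XY$ be defined by $y_i=0$ for those $i$ such that $x_i$ vanishes on $C$. Then $Y'$ is flat and generically \'etale over $C$, hence reduced. The monomials in these $y_i$ filter $\Oc_{C\times_XY}$ with quotients $\Oc_{Y'}(-h)$, $h\ge0$. So a semistable subbundle of $\pi_*W|_C$ maps nontrivially to some $W(-h)$ on the normalization of a component of $Y'$. This gives the upper bound. The lower bound follows from
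$$(\pi_*W)^*=\pi_*\big(W^*\otimes\Oc_Y((n+1)(t-1))\big).$$

After truncating, shifting the degrees by $j_0$ and twisting by a power of $\Oc(1)$, we have an $\eps$-regular system $\cU'$ in which the slopes of $U'_j$ are within $n+3$ of $j\beta$.

Step 4. Apply Proposition \ref{flat}, with $a=1$, to the dual of $\cU'$ placed in degrees $1,\dots,k+w$. Let $\cU$ be the dual of the result. Weight $0$ and full markings give (1).

For (2), mark $(U'_j)^*$ by the kernel $S$ of the map to $(U'_k)^*$, and take $y=-j\beta+n+3-\Lambda$. Then $\Phi_y\le\Lambda\rk S\le\Lambda\eps\omega$, so Proposition \ref{flat}(1) applies if $\eps$ is small. It gives
$$\deg F+\Lambda\rk\ker(F\to U_k^*)\le(-j\beta+c_0)\rk F$$
for all $F\subset U_j^*$. This is the dual form of (2).
\end{proof}

\section{The case of an ample cotangent bundle}\label{s5}

\subsection*{Proof of Theorem \ref{neg}.}
Choose a finite morphism $X\to\PP^n$. Let $V$ be the direct sum of $\Omega_X$ and an ample line bundle, chosen so that $\det V$ is a power of $\Oc(1)$. The projection $V\to\Omega_X$ turns every system into a Higgs bundle. The differential of a curve $C\to X$ gives it a direction.

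Step 1. We construct the Higgs bundle. Put $c=3c_0+2e+4$. Choose $w$ large and then $k$ large, and put
$$\Lambda=k^2,\qquad R=3k^2,\qquad y_0=w+c.$$
Take $\cU$ from Proposition \ref{long}, with $\eps$ sufficiently small in terms of all these constants.

Apply Proposition \ref{flat} to $\cU$, choosing $a$ so that the mean of $a_1,\dots,a_k$ is $\bar a=10^4c$. Then $a\le(v+1)\bar a$, and $0\le a_j-a_{j-1}\le av/k\le\beta/2$. Replace the resulting subsystem by a sum of copies of it, whose number is a large multiple of $p_1$. We obtain $A_j\subset U_j^m$, compatible with the division of $\C^m$ into $p_1$ blocks. With $r$ as in Proposition \ref{matrix}, set
$$\cA=\bigoplus_{j=1}^kA_j(-d),\qquad\cB=\bigoplus_{-w<i\le0}U_i^r,\qquad E=\cA\oplus\cB.$$
Any matrix $M\colon\Oc(-d)^m\to\Oc^r$ makes $E$ a system, with field $\phi\otimes M$ from degree $1$ to degree $0$.

Put $\alpha=\mu(E)$ and $\lambda=\mu(\cA)-\alpha$. Increasing $d$ by one decreases $\lambda$ by $\rk\cB/\rk E<1$. So there are two consecutive integers $d$ with
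$$100c\le\lambda\le101c.$$
For $H=c_1(\Oc(1))$ one has
$$\Delta(E)=\Delta(\cA)+\Delta(\cB)-\frac{\rk\cA\,\rk\cB}{2\rk E}\big(\mu(\cA)-\mu(\cB)\big)^2H^2.$$
The first two terms do not depend on $d$, and $\mu(\cA)>\mu(\cB)$. So for one of the two values $\Delta(E)\cdot H^{n-2}\ne0$. We fix this $d$.

We have $\alpha=\mu(\cB)+\lambda\rk\cA/\rk\cB$, where $|\mu(\cB)|\le y_0$ and the ratio of the ranks is within a factor $2$ of $k/w\rho$. Also $d+\alpha=k\beta/2+O(1)$. So, with $w$ and then $k$ large, and $D=\lceil\alpha\rceil$,
\begin{equation}\label{sizes}
d\ge d_0D,\qquad\alpha\ge200y_0,\qquad d+\alpha\le k.
\end{equation}
We shall prove that $E$ is curve semistable for very general $M$.

Step 2. We estimate degrees in each $A_j$. Fix a curve with a direction, an index $i\le0$, and a subbundle $B'$ of $B=U_i|_C$. Put
$$b=\rk B,\qquad\gamma=\rk(B/B')/b,\qquad\sigma_j=j\beta-a_j.$$
For a subbundle $F_j\subset A_j$, with quotient $Q_j$, use the following ranks:
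\begin{itemize}
\item $f_j$, $f'_j$, $f''_j$ are the ranks of $F_j$ and of its images in $B^m$ and $(B/B')^m$;
\item $q_j$ is the rank of $Q_j$, and $q'_j$ is the rank of the image of $A_k$ in $Q_j$;
\item $q''_j$ is the corank in $Q_j$ of the image of $\ker(A_j\to(B/B')^m)$.
\end{itemize}
For $j\ge1$ we claim that
\begin{align}
\deg F_j&\le(\sigma_j+c)f_j-\Lambda(f_j-f'_j),\label{e1}\\
\deg F_j&\le(\sigma_j+c-\gamma a_j)f_j+a_jf''_j,\label{e2}\\
\deg Q_j&\ge(\sigma_j-c)q_j+\Lambda(q_j-q'_j),\label{e3}\\
\deg Q_j&\ge(\sigma_j-c-3\gamma a_j)q_j+a_jq''_j\quad\text{if }\gamma\le1/4.\label{e4}
\end{align}
Moreover, \eqref{e3} also holds for $j\le0$. These are bounds on marked slopes, so they are unaffected by taking sums of copies.

For \eqref{e1}, mark $U_j$ by $\ker(U_j\to B)$, with weight $\Lambda$, and take $y=\sigma_j+c_0+1-\Lambda$. Then
$$\Phi_y\le\max(a_j-1,0)\rk U_j+\Lambda\eps\omega\le a_j\rk U_j.$$
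Proposition \ref{flat}(1) gives \eqref{e1}, even with $c_0+e+2$ in place of $c$. This also proves \eqref{e2} when $\gamma a_j\le2c_0+1$.

Next mark $U_j$ by $\ker(U_j\to B/B')$, with weight $a_j$. This marking has relative corank $\gamma+O(\eps)$, and the marked slopes are $\ge\sigma_j-c_0$. If $\gamma a_j>2c_0+1$, take $y=\sigma_j+c_0+1-\gamma a_j$. Then $\Phi_y=\ell(U_j)-y\rk U_j\le a_j\rk U_j$, and \eqref{e2} follows.

The same marking, with $y=\sigma_j-c-3\gamma a_j$ and $z=j\beta+c_0$, satisfies the hypotheses of Proposition \ref{flat}(2) when $\gamma\le1/4$. This gives \eqref{e4}. Finally, \eqref{e3} follows from Propositions \ref{long}(2) and \ref{flat}(2), with $S=U_k$ and $y=\sigma_j-c$.

Step 3. We sum these estimates. Write $\deg_\alpha=\deg-\alpha\rk$. Let $\cF=\bigoplus_{j\ge1}F_j(-d)\subset\cA$ be such that $F_j$ maps to $F_{j-1}$ for $j\ge2$, and put
$$\nu(\cF)=\deg_\alpha\cF/\deg_\alpha\cA.$$
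Let $F\subset B^m$ contain the image of $F_1$. Let $u$ be the corank of $F$, let $\eta$ be the corank of $F+\im A_k$, and put $s=\rk(F/F\cap B'^m)$. Writing $x_+=\max(x,0)$, we claim that
\begin{align}
\nu(\cF)&\le(1.03-49\gamma)_++\frac{51s}{bm},\label{up}\\
1-\nu(\cF)&\ge\frac{0.4\,(u-\eta)_++49\,(\gamma bm-s-\eta)_+}{bm}\quad\text{if }\gamma\le\frac1{300}.\label{down}
\end{align}

Since $\eps$ is small, $\deg_\alpha\cA$ is within a factor $1.001$ of $k\lambda bm$. Likewise the mean of the numbers $\sigma_j-d-\alpha$ is within $c$ of $\lambda$. Recall also that $99\le\bar a/\lambda\le100$.

Put $\tau_j=\sigma_j-d-\alpha+c-\gamma a_j/2$. Averaging \eqref{e1} and \eqref{e2}, and using $|\tau_j|\le\Lambda/2$, gives
$$\deg_\alpha F_j(-d)\le\tau_jf'_j+a_js/2.$$
The $\tau_j$ increase with $j$, while the $f'_j\le bm$ do not increase. Chebyshev's sum inequality gives
$$\deg_\alpha\cF\le k(\lambda+2c-\gamma\bar a/2)_+\,bm+k\bar as/2,$$
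whence \eqref{up}.

Now put $\tau'_j=\sigma_j-d-\alpha-c-3\gamma a_j/2$. Averaging \eqref{e3} and \eqref{e4} gives
$$\deg_\alpha Q_j(-d)\ge\tau'_jq'_j+a_jq''_j/2.$$
Both $\tau'_j$ and $q'_j$ are nondecreasing in $j$, and the mean of the $\tau'_j$ is at least $0.48\lambda$. Also $q'_j\ge u-\eta$ and $q''_j\ge\gamma bm-s-\eta$. Chebyshev's inequality gives \eqref{down}.

Taking $B'=B$ shows in particular that $\nu(\cF)\le1$. Everything in this step also holds for a sum of some of the $p_1$ blocks of $\cA$.

Step 4. For a subbundle $G\subset B^r$ put $\nu(G)=\deg_\alpha G/\deg_\alpha B^r$. We prove that, for very general $M$,
\begin{equation}\label{key}
\nu(\cF)\le\nu(G)\quad\text{whenever the image of $F_1$ in $B^r$ lies in $G$.}
\end{equation}

Fix $i$ and the ranks of the $F_j$ and of $G$. Consider the tuples formed by a point $x$, a line in $V_x^*$, and subspaces $F_j$, $G$ of the fibres at $x$ satisfying the stated inclusions. They form a projective family over the space of matrices $M$. Inequality \eqref{key}, on all curves, expresses the nefness of a rational divisor class on a fibre of this family. On curves contracted in $X$ the class is a positive combination of Pl\"ucker classes, so these impose no condition. By the specialization principle it suffices to prove \eqref{key} for one matrix, which may depend on the ranks.

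We use the notation of Proposition \ref{matrix}, with $y=y_0$. We may assume $\nu(G)<1$. From
$$\nu(G)=\frac{(\alpha-y_0)g+\delta}{(\alpha-\mu(B))br},\qquad 1-\nu(G)=\frac{(\alpha+y_0)q-\delta^*}{(\alpha-\mu(B))br}$$
and \eqref{sizes} we get
\begin{equation}\label{nuG}
1>\nu(G)\ge0.99\,\frac{g+\delta/D}{br},\qquad\delta^*\le2Dq,\qquad1-\nu(G)\le\frac{2q}{br}.
\end{equation}

Suppose first that $g\le bm/10$. Take $M=M_1$. Proposition \ref{matrix}(1) gives $B'$ with $\gamma\ge1/2$. By \eqref{up} and \eqref{nuG},
$$\nu(\cF)\le51\eps_0(g+\delta/D)/bm\le\nu(G).$$

Suppose now that $g>bm/10$. Take $M=M_2$. Proposition \ref{matrix}(2) gives $M'$, $F\subset B^{m'}$ and $B'$ with
\begin{equation}\label{two}
s\le3\eps_0q,\qquad(1-3\eps_0)q\le u+\gamma br.
\end{equation}
Let $\cA'$ be the corresponding sum of blocks of $\cA$, and put $\nu'=\deg_\alpha(\cF\cap\cA')/\deg_\alpha\cA'$. Since $\deg_\alpha(\cF+\cA')\le\deg_\alpha\cA$, we have
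\begin{equation}\label{block}
1-\nu(\cF)\ge(1-\eps_0)(1-\nu').
\end{equation}

If $\gamma\ge1/300$, then \eqref{up}, \eqref{two} and \eqref{block} give
$$\nu(\cF)\le(0.87-\gamma)_++154\eps_0\rho.$$
Put $x=g/br$. Then $x\ge1/(10\rho)$, and $x\ge0.9-\gamma$ by \eqref{two}. So $\nu(\cF)\le0.97x+0.02x\le\nu(G)$.

If $\gamma<1/300$, we first bound $\eta$. The bundle $(B^{m'}/F)(-d)$ is a subsheaf of $B^r/G$, so $\deg(B^{m'}/F)+y_0u\le du+\delta^*$. By \eqref{e3} in degree $i$,
$$\Lambda\eta\le du+\delta^*\le(d+2D)q.$$
As $\Lambda=k^2$ and $k$ is large, $\eta\le\eps_0q$. Since $\rho>20$, we also have $0.4u+49\gamma bm'\ge8(u+\gamma br)/\rho$. So \eqref{down} and \eqref{two} give $1-\nu'\ge7q/br$. With \eqref{nuG} and \eqref{block}, this completes the proof of \eqref{key}.

Step 5. We prove that $E$ is curve semistable. Let $C\to X$ be a curve with its tangent direction. Passing to the associated graded for the filtration by degree, and saturating, it suffices to test graded Higgs subbundles $\cF\oplus\bigoplus G_i$. Since $\deg_\alpha U_i^r<0$, inequality \eqref{key} gives
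$$\deg_\alpha\cF+\sum\deg_\alpha G_i\le\nu(\cF)\Big(\deg_\alpha\cA+\sum\deg_\alpha U_i^r\Big)=0.$$
So the pullback of $E$ is a semistable Higgs bundle. For constant maps this is obvious. By Step 1, $\Delta(E)\ne0$. \qed

\subsection*{Proof of Theorem \ref{ci}.}
Suppose $2n\le N$. By Brotbek and Darondeau \cite{BD}, in any projective manifold of dimension $N$, the intersection of at least $N/2$ general divisors in $|dH|$, $d\gg0$, has ample cotangent bundle. So Theorem \ref{neg} applies.

Suppose $2n>N$ and $M=\PP^N$. We use the tangent map, as in Schneider's vanishing theorem \cite{Sch}. The pairs $(x,p)$, with $p$ in the embedded tangent space to $X$ at $x$, form a variety of dimension $2n>N$. So through a general pair there passes a curve along which $p$ is constant. On this curve $p$ defines a nonzero section of $T_X(-1)$. Thus a curve of negative $\xi$-degree passes through a general point of $\PP\Omega_X$, and Theorem \ref{pos}\,a) applies.

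Suppose $2n>N$ and $M$ is an abelian variety. Then $\xi$ is pulled back from $\PP^{N-1}$, so it is nef and $\xi^N=0$. Assume i), take $L\preceq m\xi$ as in Proposition \ref{xi}, and put $\Gamma=\xi^{N-2}H^{2n-1-N}$. Then
$$0\le L^2\cdot\Gamma\le m^2\xi^2\cdot\Gamma=0.$$
By Lemma \ref{scalar}, $\Delta(E)\cdot\Gamma=0$. The direct image of $\xi^{N-2}$ on $X$ is the Chern class $c_{N-n-1}$ of the normal bundle, which is a positive multiple of $H^{N-n-1}$. Hence $\Delta(E)\cdot H^{n-2}=0$, and ii) follows as in Section \ref{s2}. \qed

\end{document}
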